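\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title[The sharp Beurling theorem on the Heisenberg group]
{The sharp form of Beurling's theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We show that Thangavelu's Beurling theorem on the Heisenberg group holds with the operator norm, without auxiliary hypotheses, and with the additional factor $\exp(-c|\lambda||Y|^2/\log(e+|Y|))$ in the integral, if and only if $c<\pi/4$. We also place it in a family of Beurling conditions whose other members have the heat kernels as extremal functions, and we find all the solutions of these conditions.
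\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle of Beurling says that $f=0$ is the only function in $L^2(\R^n)$ with
\begin{equation}\label{B}
\int_{\R^n}\int_{\R^n}|f(y)|\,|\widehat f(\xi)|\,e^{|y\cdot\xi|}\,dy\,d\xi<\infty .
\end{equation}
For $n=1$ it was put in print by H\"ormander \cite{LH}, and a short proof was later found by Hedenmalm \cite{HH}. Bonami, Demange and Jaming \cite{BDJ} determined how much room there is in (\ref{B}). If the integrand is divided by $(1+|y|+|\xi|)^d$, the solutions are exactly the products of a real Gaussian and a polynomial of degree less than $(d-n)/2$. The purpose of this article is to answer the same question on the Heisenberg group $\He^n=\R^{2n}\times\R$.\\

Analogues of (\ref{B}) on $\He^n$ were given by Huang and Liu \cite{HL} and by Parui and Sarkar \cite{PS}; the latter use the kernel $e^{|t||\lambda|}$, which involves only the central variable. We are concerned with the theorem of Thangavelu \cite{T}, in which the kernel is the complexified Schr\"odinger representation. To recall it, let $\lambda\in\R^\ast$ and $X=(x,u)\in\R^{2n}$, and put
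$$\pi_\lambda(X)\varphi(\xi)=e^{i\lambda(x\cdot\xi+\frac12x\cdot u)}\varphi(\xi+u),\qquad \varphi\in L^2(\R^n).$$
With $f^\lambda(X)=\int_\R e^{i\lambda t}f(X,t)\,dt$, the Fourier transform of $f$ is
$$\widehat f(\lambda)=\pi_\lambda(f^\lambda)=\int_{\R^{2n}}f^\lambda(X)\pi_\lambda(X)\,dX .$$
The operators $\pi_\lambda(X)$ continue to unbounded operators $\pi_\lambda(Z)$, $Z\in\C^{2n}$, and $\pi_\lambda(iY)$ is positive and self-adjoint for real $Y$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm, and set
$$w_\lambda(Y)=\sup_{|Y'|\le|Y|}\|\pi_\lambda(iY')\widehat f(\lambda)\|_1 .$$

\begin{thm}[Thangavelu]\label{old} Suppose that for all $\lambda\in\R^\ast$ and $Z\in\C^{2n}$ the operator $\pi_\lambda(Z)\widehat f(\lambda)$ is everywhere defined and of trace class, and that $\int_{U(n)}\|\pi_\lambda(\sigma Z)\widehat f(\lambda)\|_{HS}^2\,d\sigma<\infty$. If $\int_{\R^{2n}}|f^\lambda(Y)|\,w_\lambda(Y)\,dY<\infty$ for every $\lambda$, then $f=0$.
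\end{thm}

In place of $w_\lambda$ we use the smaller function
$$N_\lambda(Y)=\|\pi_\lambda(iY)\widehat f(\lambda)\| .$$
It is understood to be $\infty$ when the range of $\widehat f(\lambda)$ is not contained in the domain of $\pi_\lambda(iY)$, and we let $0\cdot\infty=0$. Our main result is the following.

\begin{thm}\label{main} Consider the condition
\begin{equation}\label{cond}
\int_{\R^{2n}}|f^\lambda(Y)|\,N_\lambda(Y)\,\exp\Big(-\frac{c\,|\lambda|\,|Y|^2}{\log(e+|Y|)}\Big)\,dY<\infty .
\end{equation}

(i) Let $c<\pi/4$. If $\lambda\in\R^\ast$, $f^\lambda\in L^2(\R^{2n})$ and (\ref{cond}) holds, then $f^\lambda=0$. In particular, a function $f\in L^2(\He^n)$ which satisfies (\ref{cond}) for almost every $\lambda$ is zero.

(ii) Let $c\ge\pi/4$ and $\lambda_0\in\R^\ast$. There is a Schwartz function $f$ on $\He^n$ with $f^{\lambda_0}\neq0$ which satisfies (\ref{cond}) for every $\lambda$, even when $N_\lambda$ is replaced by $w_\lambda$.
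\end{thm}

The case $c=0$ already contains Theorem \ref{old}, without its preliminary assumptions, the supremum or the trace norm. The new phenomenon is the size of the admissible factor. On $\R^n$ a negative power is enough to let the Gaussians in. On $\He^n$ the factor has to be almost Gaussian, and the critical example is built from $1/\Gamma(1+|\lambda||Y|^2/4\pi)$. The threshold $\pi/4$ is the same in all dimensions and for every quantity between $N_\lambda$ and $w_\lambda$.\\

It follows that the heat kernel of the sublaplacian, which is given by
$$p_b^\lambda(Y)=(4\pi)^{-n}\Big(\frac{\lambda}{\sinh b\lambda}\Big)^ne^{-\frac14\lambda(\coth b\lambda)|Y|^2},$$
is far from extremal in Theorem \ref{old}. It becomes extremal once the argument of $N_\lambda$ is dilated, and we then obtain a full counterpart of the theorem of \cite{BDJ}. Let $J(x,u)=(-u,x)$.

\begin{thm}\label{heat} Let $\lambda\in\R^\ast$, $b>0$, $d\ge0$ and $f^\lambda\in L^2(\R^{2n})$. Then
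\begin{equation}\label{cond-b}
\int_{\R^{2n}}|f^\lambda(Y)|\,N_\lambda\big((\cosh b\lambda)Y\big)\,\frac{e^{-\frac14\lambda(\sinh2b\lambda)|Y|^2}}{(1+|Y|)^d}\,dY<\infty
\end{equation}
if and only if $f^\lambda=P\,e^{q}\,p_b^\lambda$, where $P$ is zero or a polynomial of degree less than $(d-2n)/2$, and
$$q(Y)=(\ell-AY)\cdot\big(Y-i(\tanh b\lambda)JY\big)-\frac{i\,\ell\cdot Y}{\cosh b\lambda}$$
for some $\ell\in\R^{2n}$ and some real symmetric matrix $A$ with $AJ=-JA$ and $\|A\|<\frac14\lambda\coth b\lambda$. In particular, (\ref{cond-b}) forces $f^\lambda=0$ exactly when $d\le2n$.
\end{thm}

Theorem \ref{main} describes the endpoint $b=0$ of this family. Dilations by a factor less than $1$ give no uniqueness with any Gaussian weight, see Remark \ref{small}.\\

It is pointed out in \cite{T} that the Beurling condition used there could not be verified for the form of Hardy's theorem in which the decay is imposed on $f^\lambda$. Theorem \ref{heat} removes this difficulty, also in the case of equality. Let $H(\lambda)=-\Delta+\lambda^2|\xi|^2$, so that $\pi_\lambda(p_b^\lambda)=e^{-bH(\lambda)}$.

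\begin{cor}[Hardy, Cowling--Price]\label{hardy} Fix $\lambda\in\R^\ast$ and suppose that $\widehat f(\lambda)^\ast\widehat f(\lambda)\le Ce^{-2bH(\lambda)}$ and $f^\lambda/p_b^\lambda\in L^p(\R^{2n})$. If $1\le p<\infty$, then $f^\lambda=0$. If $p=\infty$, then $f^\lambda$ is a constant multiple of $p_b^\lambda$.
\end{cor}

Results of this type are known by other methods, see \cite[Section 2.9]{T2} and \cite{PT}. What is new here is that they follow from a Beurling theorem.\\

The proof of Theorem \ref{old} follows Hedenmalm and uses $f^\lambda$ only on the complex lines $\C Y$, $Y\in\R^{2n}$. The symplectic form vanishes on these lines, so the noncommutativity is not seen. We work instead on the complex planes spanned by $Y$ and $JY$. We average the logarithm of $|f^\lambda|$ and pass to one variable by Kiselman's minimum principle \cite{K}. The constant $\pi/4$ then comes from a variant of Carleman's formula (see \cite{L} for the classical one) in a region with a logarithmically curved boundary. The Phragm\'en--Lindel\"of argument in Lemma \ref{rays} is adapted from \cite{LH} and \cite{BDJ}.

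Section 2 contains the facts on the representation that we need and the reduction to one variable. The theorems and the corollary are proved in Section 3.

\section{Preliminaries on the Heisenberg group}

\subsection{The Weyl transform and the complexified representation} For the standard facts in this subsection we refer to \cite{GF} and \cite{T2}. When $\lambda>0$, the family $\pi_\lambda(X)$ is unitarily equivalent to $\pi_1(\sqrt\lambda X)$. Moreover $\pi_{-\lambda}(x,u)=\pi_\lambda(-x,u)$, and this reflection changes $J$ into $-J$. It is therefore enough to treat $\lambda=1$, with $b|\lambda|$ in place of $b$. The scaling changes $\log(e+|Y|)$ by a bounded amount, which in Theorem \ref{main}(i) is absorbed by a small increase of $c$. From now on we drop $\lambda$ and write
$$g=f^1\in L^2(\R^{2n}),\qquad T=\pi(g),\qquad N(Y)=\|\pi(iY)T\| .$$
The dot product is extended bilinearly to $\C^{2n}$.

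We have $\|\pi(g)\|\le\int|g|$ and $\tr(\pi(h)^\ast\pi(g))=(2\pi)^n\int g\bar h$. The Weyl transform of a Schwartz function is of trace class. If $T$ is of trace class, then $g(X)=(2\pi)^{-n}\tr(\pi(X)^\ast T)$ almost everywhere.

Let $\D$ be the span of the functions $e^{-\frac12|\xi|^2+a\cdot\xi}$, $a\in\C^n$. The formula for $\pi(Z)$ makes sense on this dense subspace for all $Z\in\C^{2n}$ and preserves it. For $\varphi\in\D$ the map $Z\mapsto\pi(Z)\varphi$ is entire, and on $\D$
\begin{equation}\label{law}
\pi(Z)\pi(Z')=e^{\frac i2Z\cdot JZ'}\pi(Z+Z').
\end{equation}
For real $Y$ we have $\pi(tY)=e^{it\mathcal A_Y}$ with $\mathcal A_Y$ self-adjoint, and $\pi(iY)=e^{-\mathcal A_Y}$. Since $\D$ is dense and invariant under $e^{it\mathcal A_Y}$, it is a core for $\pi(iY)$. Hence, with $\infty$ allowed on both sides,
\begin{equation}\label{weak}
N(Y)=\sup\big\{|(\pi(iY)\varphi,T\psi)|:\ \varphi\in\D,\ \psi\in L^2,\ \|\varphi\|_2,\|\psi\|_2\le1\big\}.
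\end{equation}

Suppose that $\bar g$ extends to an entire function $G$ with Gaussian decay in every tube $|\Im Z|\le R$. Then
\begin{equation}\label{shift}
\pi(iY)T=\pi(g_Y),\qquad \overline{g_Y(X)}=G(X+iY)\,e^{\frac12X\cdot JY}.
\end{equation}
Indeed, for $\varphi,\psi\in\D$, (\ref{law}) gives
$$(T\psi,\pi(iY)\varphi)=\int g(X)\,e^{\frac12X\cdot JY}(\pi(X+iY)\psi,\varphi)\,dX,$$
and the change of contour $X\to X-iY$ turns this into $(\pi(g_Y)\psi,\varphi)$.

\subsection{Holomorphic extension} The next two lemmas make the preliminary assumptions of Theorem \ref{old} unnecessary.

\begin{lem}\label{finite} Let $g\ne0$. Then $\log N:\R^{2n}\to(-\infty,\infty]$ is convex. If, for some $\kappa>0$, $N(\kappa Y)$ is finite for almost every $Y$ with $g(Y)\neq0$, then $N$ is finite everywhere.
\end{lem}

\begin{proof} We have $N>0$ because $\pi(iY)$ is injective. Let $Y_s=Y_0+sE$ and take $\varphi,\psi$ as in (\ref{weak}). By (\ref{law}), the entire function
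$$\zeta\mapsto e^{\frac\zeta2E\cdot JY_0}\big(\pi(iY_0+\zeta E)\varphi,T\psi\big)$$
has modulus $|(\pi(iY_s)\pi(tE)\varphi,T\psi)|$ at $\zeta=t+is$. This is at most $N(Y_s)$, and it is $O(e^{C|t|})$ for $0\le s\le1$. The three lines theorem gives $N(Y_s)\le N(Y_0)^{1-s}N(Y_1)^s$.

The convex set $\{Y:N(\kappa Y)<\infty\}$ has positive measure. If it is not all of $\R^{2n}$, it lies in a half space, so $g$ vanishes almost everywhere on an open half space. Choose $Y$ with $N(Y)<\infty$ which is not parallel to the boundary of this half space, and let $\chi\in C_c^\infty(\R^{2n})$. By the spectral theorem, $F(\zeta)=\tr(\pi(\chi)^\ast e^{i\zeta\mathcal A_Y}T)$ is continuous on $0\le\Im\zeta\le1$ and holomorphic inside. For real $t$,
$$F(t)=(2\pi)^n\int g(X)\,\overline{\chi(X+tY)}\,e^{\frac{it}2Y\cdot JX}\,dX,$$
which vanishes on a half line. So $F\equiv0$, and $F(0)=0$ for all $\chi$ gives $g=0$, a contradiction.
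\end{proof}

\begin{lem}\label{ext} Suppose that $N$ is finite everywhere. Then for $0<\delta\le1$
\begin{equation}\label{trace}
\|\pi(iY)T\|_1\le C_n\,\delta^{-2n-2}\max_{|E|\le\delta}N(Y+E).
\end{equation}
Moreover, $\bar g$ agrees almost everywhere with an entire function $G$ such that
\begin{equation}\label{point}
|G(X+iY)|\le e^{-\frac12X\cdot JY}\,\|\pi(iY)T\|_1 .
\end{equation}
\end{lem}

\begin{proof} Let $S=\pi(iY)T$ and let $M$ be the maximum in (\ref{trace}). By (\ref{law}) and (\ref{weak}), $\|\pi(iE)S\|=N(Y+E)$. Taking $E$ along the axes, we get $\|e^{\pm\delta\xi_j}S\|\le M$ and $\|e^{\pm\delta D_j}S\|\le M$, where $D_j=-i\partial_j$. Hence $\xi_j^{2n+2}S$ and $D_j^{2n+2}S$ have norm at most $C_n\delta^{-2n-2}M$. We combine this with the standard inequality
$$\|H^{n+1}\psi\|_2\le C_n\Big(\|\psi\|_2+\sum_j\|\xi_j^{2n+2}\psi\|_2+\sum_j\|D_j^{2n+2}\psi\|_2\Big)$$
for $H=H(1)$. As $H^{-n-1}$ is of trace class, (\ref{trace}) follows.

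Take an orthonormal basis $(\varphi_j)$ of $L^2(\R^n)$ contained in $\D$ and define $G(Z)=(2\pi)^{-n}\sum_j(\pi(Z)\varphi_j,T\varphi_j)$. The terms are entire, and by (\ref{law})
$$(\pi(X+iY)\varphi_j,T\varphi_j)=e^{-\frac12X\cdot JY}(\pi(X)\varphi_j,\pi(iY)T\varphi_j).$$
So the series converges absolutely, and its partial sums satisfy the locally uniform bound (\ref{point}). Thus $G$ is entire, and $G=\bar g$ on $\R^{2n}$ by the inversion formula.
\end{proof}

\subsection{Reduction to one variable}\label{red} Both (\ref{cond}) and (\ref{cond-b}) have the form
\begin{equation}\label{gen}
\int_{\R^{2n}}|g(Y)|\,N(\kappa Y)\,e^{-W(|Y|^2)}\,dY<\infty
\end{equation}
with $\kappa\ge1$ and $W(r)\le Cr$ for $r\ge1$. In this subsection we assume (\ref{gen}) and $g\neq0$, and we normalise $\|T\|=1$. Lemmas \ref{finite} and \ref{ext} then apply. With $d\omega$ the normalised measure on the unit sphere of $\R^{2n}$, put
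$$\Psi(r)=\int\log N(\sqrt r\,\omega)\,d\omega .$$
Since $\Psi(\rho^2)$ is an even convex function of $\rho$, the function $\Psi$ is continuous and nondecreasing, with $\Psi(0)=0$.

For $\zeta,\eta\in\C$ let
$$Z_\omega(\zeta,\eta)=e^{\zeta/2}e^{-i\eta J/2}\omega=e^{\zeta/2}\Big(\cosh\frac\eta2\;\omega-i\sinh\frac\eta2\;J\omega\Big),$$
$$V(e^\zeta,\eta)=\int\log|G(Z_\omega(\zeta,\eta))|\,d\omega .$$
Adding $2\pi i$ to $\zeta$, or an imaginary number to $\eta$, only rotates $\omega$. Hence $V(z,\eta)$ is a plurisubharmonic function on $\C^\ast\times\C$ which does not depend on $\Im\eta$. As $G$ is real analytic and nonzero on $\R^{2n}$, we have $V(r,0)>-\infty$ for almost every $r>0$. For each $z$, the function $\tau\mapsto V(z,\tau)$ on $\R$ is either finite and convex or identically $-\infty$.

\begin{prop}\label{two} There is a nonnegative $\beta\in L^1(1,\infty)$ such that
\begin{equation}\label{real}
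V(r,0)\le-\Psi(\kappa^2r)+W(r)+\beta(r),\qquad r\ge1 .
\end{equation}
Further, if $0<\delta<1$ and $r\big(\sin^2\frac\theta2+\sinh^2\frac\tau2\big)\le(1-\delta)^2t$, then
\begin{equation}\label{cplx}
V(re^{i\theta},\tau)\le\Psi(t)-\frac r4\sinh\tau+(2n+2)\log\frac1\delta+C,
\end{equation}
where $C$ depends only on $g$.
\end{prop}

\begin{proof} Let $\beta(r)=e^{-W(r)}\int|G(\sqrt r\omega)|\,N(\kappa\sqrt r\omega)\,d\omega$. It is integrable on $(1,\infty)$ by (\ref{gen}). Jensen's inequality and $\log\beta\le\beta$ give (\ref{real}).

Write $Z_\omega(\log r+i\theta,\tau)=X+iY$. Then
$$X=\sqrt r\Big(\cosh\tfrac\tau2\cos\tfrac\theta2\;\omega+\sinh\tfrac\tau2\sin\tfrac\theta2\;J\omega\Big),$$
$$Y=\sqrt r\Big(\cosh\tfrac\tau2\sin\tfrac\theta2\;\omega-\sinh\tfrac\tau2\cos\tfrac\theta2\;J\omega\Big).$$
Thus $X\cdot JY=\frac r2\sinh\tau$ and $|Y|^2=r(\sin^2\frac\theta2+\sinh^2\frac\tau2)$, and $Y$ is uniformly distributed on a sphere as $\omega$ varies. For $|E|\le\delta$, convexity gives
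$$\log N(Y+E)\le(1-\delta)\log N\Big(\frac Y{1-\delta}\Big)+\delta\max_{|E'|\le1}\log N(E').$$
We insert this in (\ref{trace}) and (\ref{point}) and integrate in $\omega$. Since $\Psi$ is nonnegative and nondecreasing, we obtain (\ref{cplx}).
\end{proof}

Kiselman's minimum principle \cite{K} states, in the case we need, that if a plurisubharmonic function on $\C^\ast\times\C$ is independent of the imaginary part of the second variable, then its infimum over that variable is subharmonic on $\C^\ast$ or identically $-\infty$. For $k\in\R$ it applies to $V(z,\eta)-k\Re\eta$, and so to
\begin{equation}\label{Uk}
U_k(z)=\inf_{\tau\in\R}\big(V(z,\tau)-k\tau\big).
\end{equation}
If $V(z,\cdot)$ is finite and $k$ is one of its subgradients, then $U_k(z)>-\infty$. We fix such a $k$ and write $U=U_k$. Thus $U\not\equiv-\infty$ and $U\le V(\cdot,0)$.

We identify $\C^\ast$ with a cylinder by $z=e^{s+i\theta}$. Let $h\ge0$ be a compactly supported Lipschitz function on the cylinder whose Laplacian is the sum of a finite positive measure and a bounded function. Then
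\begin{equation}\label{green}
\int U\,\Delta h\ge0 .
\end{equation}
This is Green's formula for smooth $U$, and it follows in general by approximating $U$ from above. We also recall that the circular means of $U$ are convex in $s$.

\section{The sharp Beurling theorem and its consequences}

\subsection{A bound for the growth} We keep the assumptions of subsection \ref{red}. No growth restriction has been placed on $N$, so we begin by proving one.

\begin{prop}\label{order} For every $\epsilon>0$ we have $\Psi(r)=O(r^{1+\epsilon})$ as $r\to\infty$. Consequently $V(z,0)\le C_\epsilon|z|^{1+\epsilon}$ for $|z|\ge1$, and $G$ has order at most $2$.
\end{prop}

\begin{proof} Let $\mu>1$, $\gamma=\pi/\mu$ and $\alpha=\sin(\gamma/2)<1$. Constants may depend on $\mu$. By (\ref{real}), and by (\ref{cplx}) with $\tau=0$, for $r\ge1$ and $0\le\theta\le\gamma$,
$$U(r)\le-\Psi(r)+Cr+\beta(r),\qquad U(re^{i\theta})\le\Psi(\alpha r)+C .$$
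For large $R$ put $h_R(r)=r^{-\mu}-r^\mu R^{-2\mu}$. Apply (\ref{green}) to the function which equals $h_R(r)\sin\mu\theta$ for $r\le R$, $0\le\theta\le\gamma$ and is zero elsewhere, multiplied by a smooth radial cutoff that is $0$ for $r\le1$ and $1$ for $r\ge2$. This gives Carleman's inequality
$$\int_2^Rh_R(r)\big(U(r)+U(re^{i\gamma})\big)\frac{dr}r+\frac2{R^\mu}\int_0^\gamma U(Re^{i\theta})\sin\mu\theta\,d\theta\ge-C$$
with $C$ independent of $R$. Therefore
$$\int_2^Rh_R(r)\big(\Psi(r)-\Psi(\alpha r)\big)\frac{dr}r\le C+4R^{-\mu}\Psi(\alpha R).$$
Since $h_R(r/\alpha)\le\alpha^\mu h_R(r)$, the left side is at least $(1-\alpha^\mu)\int_2^Rh_R\Psi\,\frac{dr}r-C$. Also $h_R(r)\ge(1-\alpha^{2\mu/3})r^{-\mu}$ for $r\le\alpha^{1/3}R$. With $t=\alpha R$ we get, for large $t$,
\begin{equation}\label{grow}
\int_2^{\alpha^{-2/3}t}\frac{\Psi(r)}{r^{\mu+1}}\,dr\le C+K_\mu\frac{\Psi(t)}{t^\mu},\qquad K_\mu=\frac{4\alpha^\mu}{(1-\alpha^\mu)(1-\alpha^{2\mu/3})} .
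\end{equation}

Keeping only $r\ge\alpha^{-1/3}t$ in the integral, we find that $\Psi(\alpha^{-1/3}t)\le C(t^\mu+\Psi(t))$. By iteration,
$$\rho=\limsup_{t\to\infty}\frac{\log(1+\Psi(t))}{\log t}<\infty .$$
Suppose that $\rho>1$. As $K_\mu$ is continuous in $\mu>1$, we can choose $1<\mu<\rho$ with $\mu+1/K_\mu>\rho$. The function $I(t)=\int_2^t\Psi(r)r^{-\mu-1}dr$ tends to infinity, since otherwise $\Psi(t)=O(t^\mu)$. By (\ref{grow}), $I(t)-C\le K_\mu tI'(t)$. Hence $I(t)-C\ge c_1t^{1/K_\mu}$, and then $\Psi(t)\ge c_2t^{\mu+1/K_\mu}$, for large $t$ and some $c_1,c_2>0$. This contradicts the definition of $\rho$, so $\rho\le1$.

The bound on $V(z,0)$ follows from (\ref{cplx}). The convex function $\log N$ is at least $-C(1+|Y|)$ and is dominated by its means over balls. So $\log N(Y)\le C_\epsilon(1+|Y|)^{2+\epsilon}$, and $G$ has order at most $2$ by Lemma \ref{ext}.
\end{proof}

\subsection{Beurling's theorem below the critical constant} We now prove Theorem \ref{main}(i). Suppose that $g\neq0$ satisfies (\ref{cond}) with $0<c<\pi/4$. Then (\ref{gen}) holds with $\kappa=1$ and $W(r)=cr/\log(e+\sqrt r)$, so that
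\begin{equation}\label{axis}
U(e^s)\le-\Psi(e^s)+\frac{2c}s\,e^s+\beta(e^s),\qquad s>0 .
\end{equation}
Fix numbers $8c<a_1<a_2<a<2\pi$. We shall construct a test function for (\ref{green}) which compares the positive axis with the curves $|\theta|\approx\pi-a/s$ in such a way that $\Psi$ cancels.\\

For $\zeta=s+i\theta$, with $s$ large and $0\le\theta\le\pi$, consider
$$F(\zeta)=e^{-\zeta}\,\frac{\zeta-ia}{\zeta}.$$
We have
$$-\arg F=\theta+\arctan\frac\theta s-\arctan\frac{\theta-a}s=\theta+\frac as+O(s^{-3}),$$
and this is an increasing function of $\theta$ with positive derivative. It is positive at $\theta=0$, and it equals $\pi$ on a smooth curve
$$\theta=\vartheta(s)=\pi-\frac as+O(s^{-3}).$$
On this curve $F=-m(s)$ with $m(s)>0$. For large $s$ we have $\vartheta(s)>a/2$, so $|\zeta-ia|\le|\zeta|$ on the curve. Also $F'(\zeta)=e^{-s}(1+O(1/s))$ there, and $-m'=F'(\zeta)(1+i\vartheta')$ is real, which gives $\vartheta'=O(1/s)$. Thus
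\begin{equation}\label{m}
m(s)\le e^{-s},\qquad -m'(s)=e^{-s}\big(1+O(1/s)\big).
\end{equation}

Define $h(s,\theta)=-\Im F(s+i|\theta|)$ for $|\theta|\le\vartheta(s)$, and $h=0$ otherwise. Then $h\ge0$, and $h$ is harmonic away from the axis $\theta=0$ and the two curves. Since $\Re F(s)=e^{-s}$, we have $\partial_\theta h(s,0+)=-\Re F'(s)=e^{-s}$. So $\Delta h$ consists of the measure $2e^{-s}ds$ on the axis and the measure $|F'(\zeta)|\,|d\zeta|=-m'(s)\,ds$ on each curve.

Choose $\mu_0>1$ with $a/\mu_0^2>a_2$. In what follows $1<\mu\le\mu_0$, and neither the large number $s_0$ nor the constants $C$ depend on $\mu$. Put
$$h_\mu(s,\theta)=h(\mu s,\mu\theta),\qquad \vartheta_\mu(s)=\vartheta(\mu s)/\mu,\qquad m_\mu(s)=m(\mu s),$$
and regard $h_\mu$ as a function on the cylinder, supported in $|\theta|\le\vartheta_\mu(s)$. Its Laplacian is $2\mu e^{-\mu s}ds$ on the axis and $-m_\mu'(s)\,ds$ on each of the curves $\theta=\pm\vartheta_\mu(s)$.

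For $s\ge s_0$ we have $\pi-\vartheta_\mu(s)\ge(\pi-\vartheta(\mu s))/\mu\ge a_2/s$. With $\tau=a_1/s$ it follows that
$$\sin^2\frac{\vartheta_\mu(s)}2+\sinh^2\frac\tau2\le\cos^2\frac{a_2}{2s}+\sinh^2\frac{a_1}{2s}\le(1-s^{-3})^2 .$$
Hence (\ref{cplx}), with $t=r=e^s$ and $\delta=s^{-3}$, together with (\ref{Uk}) yields
\begin{equation}\label{curve}
U\big(e^{s\pm i\vartheta_\mu(s)}\big)\le\Psi(e^s)-\frac{a_1}{4s}\,e^s+C\log s,\qquad s\ge s_0 .
\end{equation}

Apply (\ref{green}) to $\chi(s)h_\mu(s,\theta)$. Here $0\le\chi\le1$ is smooth, equal to $1$ on $[s_0,S]$ and supported in $[s_0-1,S+1]$, with two derivatives bounded independently of $S$. The contribution of $s\le s_0$ is at most $C$, because $U$ is locally integrable and locally bounded above. The terms containing derivatives of $\chi$ on $[S,S+1]$ are at most $Ce^{-\mu S}\int_S^{S+1}\!\int|U|\,d\theta\,ds$. They tend to $0$ as $S\to\infty$, since $U\le C_\epsilon e^{(1+\epsilon)s}$ by Proposition \ref{order}, while the circular means of $U$ are at least $-Cs$ by convexity. On the axis and the curves we use (\ref{axis}) and (\ref{curve}). Letting $S\to\infty$, we obtain
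\begin{align*}
0\le C&+\int_{s_0}^\infty\Big(-\Psi(e^s)+\frac{2c}se^s+\beta(e^s)\Big)\mu e^{-\mu s}\,ds\\
&+\int_{s_0}^\infty\Big(\Psi(e^s)-\frac{a_1}{4s}e^s+C\log s\Big)\big(-m_\mu'(s)\big)\,ds .
\end{align*}
All these integrals converge. Since $\Psi$ is nonnegative and nondecreasing and $m_\mu(s)\le e^{-\mu s}$, integration by parts gives
$$\int_{s_0}^\infty\Psi(e^s)\big(-m_\mu'(s)\big)\,ds\le\int_{s_0}^\infty\Psi(e^s)\,\mu e^{-\mu s}\,ds .$$
So the terms with $\Psi$ may be dropped. The terms with $\beta$ and with $\log s$, and the error term in (\ref{m}), contribute at most $C$. We are left with
$$\Big(\frac{a_1}4-2c\Big)\int_{s_0}^\infty e^{-(\mu-1)s}\,\frac{ds}s\le C .$$
As $a_1>8c$, this is impossible when $\mu$ is close to $1$. Hence $g=0$, and Theorem \ref{main}(i) is proved.

\subsection{An example at the critical constant} Next we prove Theorem \ref{main}(ii). For all $z\in\C$,
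$$\log\frac1{|\Gamma(1+z)|}\le-(\Re z)(\log|z|-1)+\pi|\Im z|+C .$$
This follows from Stirling's formula, applied directly when $\Re z\ge0$ and through $1/\Gamma(1+z)=-\pi^{-1}\Gamma(-z)\sin\pi z$ when $\Re z<0$. Let $\sigma=1/(4\pi)$ and $B\ge4$, and define
$$G(Z)=\frac{e^{-\sigma(B+1-\log\sigma)\,Z\cdot Z}}{\Gamma(1+\sigma\,Z\cdot Z)} .$$
Let $g$ be the restriction of $G$ to $\R^{2n}$, which is real and radial. For $Z=X+iY$ write $x=|X|^2$, $\rho=|Y|^2$ and $z=Z\cdot Z=x-\rho+2iX\cdot Y$. Then
\begin{equation}\label{gam}
\log|G(Z)|\le\sigma(\rho-x)(\log|z|+B)+\tfrac12|X\cdot Y|+C .
\end{equation}
In particular $G$ has Gaussian decay in every tube, so $g$ is a Schwartz function and (\ref{shift}) applies.

Let $\rho\ge1$. We claim that
$$(\rho-x)\log|z|\le(\rho-x)\log\rho+x .$$
For $x\le\rho$ this follows from $|z|\le\rho+x$. For $x>\rho$ it follows from $|z|\ge x-\rho$ and the inequality $-t\log t\le1$ with $t=(x-\rho)/\rho$. Since $Y$ and $JY$ are orthogonal, we also have $\frac12|X\cdot Y|+\frac12X\cdot JY\le\sqrt{x\rho/2}$. Put $\Lambda=\log\rho+B-2$. Then (\ref{gam}) gives
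$$\log|g_Y(X)|\le\sigma\rho(\log\rho+B)-\sigma\Lambda x+\sqrt{x\rho/2}-\sigma x+C .$$
The maximum over $x$ of $-\sigma\Lambda x+\sqrt{x\rho/2}$ is $\rho/(8\sigma\Lambda)=\pi\rho/(2\Lambda)$. From $N(Y)\le\int|g_Y|$ we conclude that
$$N(Y)\le Ce^{\Theta(|Y|^2)},\qquad \Theta(\rho)=\sigma\rho(\log\rho+B)+\frac{\pi\rho}{2(\log\rho+B-2)},$$
for $|Y|\ge1$. By convexity $N$ is bounded for $|Y|\le1$.

The function $\Theta$ is increasing and $\Theta'(\rho)=O(1+\log\rho)$. So (\ref{trace}) with $\delta=|Y|^{-2}$ shows that $w_1(Y)\le C|Y|^{4n+4}e^{\Theta(|Y|^2)}$ for $|Y|\ge1$. On the other hand, (\ref{gam}) at real points reads $|g(Y)|\le Ce^{-\sigma\rho(\log\rho+B)}$. Hence
\begin{equation}\label{crit}
|g(Y)|\,w_1(Y)\le C|Y|^{4n+4}\exp\Big(\frac\pi4\cdot\frac{|Y|^2}{\log|Y|+B/2-1}\Big),\qquad|Y|\ge1 .
\end{equation}

Take $\chi\in C_c^\infty(\R^\ast)$ with $\chi(\lambda_0)=1$, and define a Schwartz function $f$ by $f^\lambda(X)=\chi(\lambda)g(\sqrt{|\lambda|}X)$. After scaling, the weight in (\ref{cond}) is $\exp(-c|Y|^2/\log(e+|\lambda|^{-1/2}|Y|))$. Choose $B$ so large that $\log(e+|\lambda|^{-1/2}|Y|)\le\log|Y|+B/2-2$ for $|Y|\ge1$ and all $\lambda$ in the support of $\chi$. If $c\ge\pi/4$, the product of (\ref{crit}) and the weight is then $O(\exp(-c'|Y|^2/\log^2|Y|))$ at infinity, for some $c'>0$. It is therefore integrable, and the proof of Theorem \ref{main} is complete.

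\subsection{The conditions with Gaussian weights} The proof of Theorem \ref{heat} uses the following lemma.

\begin{lem}\label{rays} Let $u\not\equiv-\infty$ be subharmonic on $\C^\ast$, with $u(z)\le C_\epsilon|z|^{1+\epsilon}$ for $|z|\ge1$ and every $\epsilon>0$. Suppose that $\beta\ge0$ is integrable on $(1,\infty)$ and that
$$u(re^{i\theta})+u(r)\le M\log r+\beta(r)+C$$
for all $\theta$ and all $r\ge r_0$. Then the mean of $u$ over $|z|=r$ is at most $\frac M2\log r+O(1)$ as $r\to\infty$.
\end{lem}

\begin{proof} The subharmonic function $v(z)=\int_1^2u(tz)\,dt$ satisfies the same hypotheses with $\beta=0$. For $0<\gamma<\pi$ consider
$$v(z)+v(e^{i\gamma}\bar z)-M\log|z|\qquad\text{in}\quad|z|>r_0,\quad0<\arg z<\gamma .$$
It is subharmonic, and on the boundary it is bounded above by a constant independent of $\gamma$. Its order is at most $1<\pi/\gamma$, so by the Phragm\'en--Lindel\"of principle the same bound holds inside. Integration in the angle gives $2\int_0^\gamma v(re^{i\theta})\,d\theta\le\gamma(M\log r+C)$. We let $\gamma\to\pi$ and argue in the same way in the lower half plane. This proves the assertion for $v$. It follows for $u$ by Jensen's inequality, as the means of $u$ are convex in $\log r$.
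\end{proof}

Put $\kappa=\cosh b$ and $\nu=\sinh b$, and let $g\neq0$ satisfy (\ref{cond-b}). Then (\ref{gen}) holds with $W(r)=\frac r4\sinh2b+d\log(1+\sqrt r)$.\\

{\it Step 1. The circular means of $V(\cdot,0)$ are at most $C\log r$ for large $r$.} For large $r$ let $\tau_r=2b-1/r$. We apply (\ref{cplx}) with $t=\kappa^2r$ and $1-\delta=\kappa^{-1}\cosh(\tau_r/2)$. This choice is admissible for every $\theta$, and $1/\delta=O(r)$. Adding (\ref{real}), we find a constant $M$ such that
\begin{equation}\label{sum}
V(re^{i\theta},\tau_r)+V(r,0)\le M\log r+\beta(r),\qquad r\ge r_0 .
\end{equation}
Let $k$ be any number with $U_k\not\equiv-\infty$. By (\ref{sum}), Proposition \ref{order} and Lemma \ref{rays}, the means of $U_k$ are at most $\frac M2\log r+O(1)$.

For $|z|\le1$ take $\tau=\pm\log(1/|z|)$ in (\ref{Uk}), with the sign of $k$. Then $|Z_\omega|^2=|z|\cosh\tau\le1$, and so $U_k(z)\le C+|k|\log|z|$. The means of $U_k-|k|\log|z|$ are thus convex in $\log r$ and bounded above near $r=0$, hence nondecreasing. Comparing with the upper bound, we get $|k|\le M/2$.

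Consequently, whenever $V(z,\cdot)$ is finite, all its subgradients lie in $[-M/2,M/2]$. In all cases $V(z,0)\le V(z,\tau_r)+Mb$. By (\ref{sum}), Lemma \ref{rays} now applies to $V(\cdot,0)$ itself.\\

{\it Step 2. $G$ is a polynomial times the exponential of a quadratic polynomial.} Let $\widetilde V(Z)$ be the average of $\log|G(e^{i\theta}\sigma Z)|$ over $\theta$ and $\sigma\in O(2n,\R)$. By Step 1, $\widetilde V(\rho e_1)\le C\log\rho$ for large $\rho$. Any $Z\in\C^{2n}$ can be moved by $O(2n,\R)$ to a point $z_1e_1+z_2e_2$. On this plane $\widetilde V$ is plurisubharmonic and depends only on $|z_1+iz_2|$ and $|z_1-iz_2|$, so it is nondecreasing in each of them. Therefore $\widetilde V(Z)\le\widetilde V(\sqrt2\,|Z|e_1)$.

It follows that the mean of $\log|G|$ over the sphere of radius $\rho$ in $\C^{2n}$ is at most $C\log\rho$ for large $\rho$. By Jensen's formula, the zero set of $G$ has area $O(\rho^{4n-2})$ in the ball of radius $\rho$. A theorem of Stoll \cite{S} states that an analytic set of pure dimension $j$ whose area in such balls is $O(\rho^{2j})$ is algebraic. Hence $G$ is a polynomial $P$ times a zero-free entire function. As $G$ has order at most $2$,
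\begin{equation}\label{gauss}
G(Z)=P(Z)\exp\big(-(S_1+iS_2)Z\cdot Z+(\ell+i\ell')\cdot Z\big),
\end{equation}
with $S_1,S_2$ real symmetric and $\ell,\ell'\in\R^{2n}$. Since $g\in L^2$, the matrix $S_1$ is positive definite.\\

{\it Step 3. The functions (\ref{gauss}) which satisfy (\ref{cond-b}).} Let $G$ be any function of the form (\ref{gauss}) with $S_1>0$ and $P$ of degree $j\ge0$. Put $L=S_2+\frac14J$. By (\ref{shift}), $|g_Y(X)|$ is $|P(X+iY)|$ times the exponential of
$$-S_1X\cdot X+X\cdot(2LY+\ell)+S_1Y\cdot Y-\ell'\cdot Y .$$
This expression is largest at $X_Y=S_1^{-1}(LY+\ell/2)$, where its value is
$$\phi(Y)=S_1Y\cdot Y-\ell'\cdot Y+S_1^{-1}(LY+\ell/2)\cdot(LY+\ell/2).$$
Up to a character and a constant of modulus one,
$$\overline{g_Y(X_Y+X)}=e^{\phi(Y)}P(X_Y+iY+X)\,e^{-(S_1+iS_2)X\cdot X}.$$
Translating a function or multiplying it by a character amounts to multiplying its Weyl transform on both sides by unitary operators, and so preserves the operator norm. Since all norms on the polynomials of degree at most $j$ are equivalent,
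\begin{equation}\label{Ngauss}
N(Y)\asymp e^{\phi(Y)}\,\widetilde P(X_Y+iY),\qquad\widetilde P=\sum_\alpha|\partial^\alpha P| .
\end{equation}
Note that $\widetilde P$ is bounded below by a positive constant. The integrand in (\ref{cond-b}) is thus comparable to
\begin{equation}\label{integrand}
|P(Y)|\,\widetilde P(X_{\kappa Y}+i\kappa Y)\,e^{R(Y)}(1+|Y|)^{-d},
\end{equation}
where $R(Y)=-S_1Y\cdot Y+\ell\cdot Y+\phi(\kappa Y)-\frac12\kappa\nu|Y|^2$.

The quadratic part of $R$ has the matrix
$$R_2=\nu^2S_1+\kappa^2L^tS_1^{-1}L-\tfrac12\kappa\nu I .$$
Using $\tr(J^tL)=n/2$, we find that
$$\tr R_2=\|\nu S_1^{1/2}J-\kappa S_1^{-1/2}L\|_{HS}^2 .$$
Every open cone contains an open subcone in which $|P(Y)|\asymp|Y|^j$ at infinity. So (\ref{integrand}) can be integrable only if $R_2\le0$, and this forces $\kappa L=\nu S_1J$. Writing $S_1=\frac14(\coth b)I+A$, the last equation says that
\begin{equation}\label{A}
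S_2=(\tanh b)AJ,\qquad AJ=-JA,
\end{equation}
where the second relation expresses the symmetry of $S_2$. Conversely, (\ref{A}) gives $R_2=\nu^2(S_1+J^tS_1J)-\frac12\kappa\nu I=0$. The spectrum of $A$ is then symmetric about $0$, so $S_1>0$ means $\|A\|<\frac14\coth b$.

Under (\ref{A}) the function $R$ is affine. By the same cone argument its linear part must vanish, that is,
\begin{equation}\label{lin}
\kappa\,\ell'\cdot Y=\ell\cdot Y+\nu\,\ell\cdot JY\qquad\text{for all }Y .
\end{equation}
Finally, $X_{\kappa Y}+i\kappa Y=(\nu J+i\kappa I)Y+X_0$, and the matrix $\nu J+i\kappa I$ is invertible because $\kappa>\nu$. Hence, under (\ref{A}) and (\ref{lin}), the function (\ref{integrand}) is $O((1+|Y|)^{2j-d})$, and it is comparable to $|Y|^{2j-d}$ at infinity in some open cone. It is integrable if and only if $j<(d-2n)/2$.

Since $g=\bar G$ on $\R^{2n}$, the relations (\ref{gauss}), (\ref{A}) and (\ref{lin}) describe exactly the functions in Theorem \ref{heat}. This proves both implications of that theorem.

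\begin{rem}\label{small} For $g=e^{-a|X|^2}$, (\ref{Ngauss}) gives $N(Y)\asymp e^{(a+1/(16a))|Y|^2}$. If $0<\kappa<1$ and $C$ is arbitrary, then $|g(Y)|N(\kappa Y)e^{C|Y|^2}$ is integrable for large $a$. Thus Theorems \ref{main} and \ref{heat} cover all the dilations for which a Gaussian weight can give uniqueness.
\end{rem}

\subsection{Hardy and Cowling--Price theorems} It remains to prove Corollary \ref{hardy}. The function $g^\ast(X)=\overline{g(-X)}$ has Weyl transform $T^\ast$. The hypothesis gives $\|T\psi\|_2\le C\|e^{-bH}\psi\|_2$ for all $\psi$. Taking $\psi=\pi(iY)\varphi$ with $\varphi\in\D$ and using (\ref{weak}), we get $\|\pi(iY)T^\ast\|\le C\|\pi(iY)e^{-bH}\|$. By Step 3 with $G=p_b^1$, the function
$$p_b^1(Y)\,\|\pi(i\kappa Y)e^{-bH}\|\,e^{-\frac14(\sinh2b)|Y|^2}$$
is bounded. Hence the integral (\ref{cond-b}) for $g^\ast$ is at most
$$C\int_{\R^{2n}}\frac{|g(Y)|}{p_b^1(Y)}\,\frac{dY}{(1+|Y|)^d}.$$
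If $p<\infty$, this is finite for $d=2n$ by H\"older's inequality, and Theorem \ref{heat} gives $g=0$. If $p=\infty$, it is finite for $d=2n+1$, and so $g^\ast$ is a constant multiple of $e^qp_b^1$. Unless $g=0$, the function $\Re q=\ell\cdot Y-AY\cdot Y$ is then bounded above. As $\tr A=0$, this implies $A=0$ and $\ell=0$, which proves the corollary.

\end{document}
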